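# The sharp order of the constant in the fractional Riesz inequality on the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1<p\le2$ and $q=p/(p-1)$. Jiao, Luo, Zanin and Zhou proved that $\|\nabla f\|_p\le Cq^2\|\Delta^{1/p}f\|_p$ on $\{-1,1\}^n$, showed that the best dimension-free constant is at least $c\sqrt q$, and left the gap open. We prove that the best constant has order $\sqrt{q\log q}$, so neither bound was sharp. For derivatives of order $k\ge2$ the logarithm disappears, and the best constant has order $q^{k/2}$. We also determine these constants jointly in $p$ and $n$, find the optimal Orlicz estimate at $p=1$, and prove an inhomogeneous inequality with an absolute constant on every finite graph.

## 1. Introduction

Equip $\Omega_n=\{-1,1\}^n$ with the uniform probability measure $\mu$. Let $x^{(j)}$ be $x$ with its $j$-th coordinate flipped, and put
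$$D_jf(x)=\frac{f(x)-f(x^{(j)})}2,\qquad \Delta=\sum_{j=1}^nD_j,\qquad \nabla^kf=(D_{j_1}\cdots D_{j_k}f)_{j_1,\dots,j_k\in[n]}.$$
For a vector-valued function, $\|\cdot\|_p$ is the $L_p$ norm of its Euclidean length. Throughout,
$$1<p\le 2,\qquad q=\frac p{p-1}\in[2,\infty).$$
Let $\mathfrak R_k(p,n)$ be the least constant such that
$$\|\nabla^kf\|_p\le \mathfrak R_k(p,n)\,\|\Delta^{k/p}f\|_p\qquad\text{for all } f:\Omega_n\to\mathbb C .$$
The symbols $\lesssim$ and $\asymp$ hide absolute constants. With a subscript $k$, they hide constants depending only on $k$.

### Previous results

Lust-Piquard [LP] proved that $\nabla\Delta^{-1/2}$ has dimension-free bounds on $L_r$ for $2\le r<\infty$. In that range the optimal growth in $r$ is linear; see Domelevo, Ivanisvili, Petermichl and Volberg [DIPV].

For $p<2$ the corresponding bound fails, by an example of Lamberton [LP]. Naor and Schechtman showed that a dimension-free bound for $\nabla\Delta^{-\beta}$ on $L_p$ forces $\beta\ge1/p$ [BL, Lemma 5.5]. Naor, and Eskenazis and Ivanisvili [EI, Proposition 43], proved such a bound for $\beta>1/p$; see also [IV].

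The endpoint $\beta=1/p$ was settled independently by Xu and Zhang [XZ] and by Jiao, Luo, Zanin and Zhou [JLZZ]. The constant in [XZ] is unspecified. The best quantitative bounds that I know of are those of [JLZZ]:
$$q^{k/2}\lesssim_k\ \sup_n\mathfrak R_k(p,n)\ \lesssim_k q^{2k}\qquad(k\ge1).\tag{1.1}$$
The gap in (1.1) is explicitly left open there.

### New results

We close this gap for every $k$.

**Theorem 1.** For all $1<p\le2$, $n\ge1$ and $f:\Omega_n\to\mathbb C$,
$$\|\nabla f\|_p\le100\sqrt{q\log q}\;\|\Delta^{1/p}f\|_p .\tag{1.2}$$
The optimal dimension-free constants satisfy
$$\sup_n\mathfrak R_1(p,n)\asymp\sqrt{q\log q},\qquad \sup_n\mathfrak R_k(p,n)\asymp_k q^{k/2}\quad(k\ge2).$$
More precisely, put $N=\min\{n,q\}$ and $S=\min\{q,\log_+(n/q)\}$. Then, uniformly in $p$ and $n$,
$$\mathfrak R_1(p,n)\asymp\sqrt{N\log(2+S)},\qquad \mathfrak R_k(p,n)\asymp_kN^{k/2}\quad(k\ge2).\tag{1.3}$$

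The high frequencies are controlled by an inequality that uses no structure of the cube. On a finite simple graph, with the uniform probability measure on its vertices, define
$$\Delta f(x)=\frac12\sum_{y\sim x}(f(x)-f(y)),\qquad |\nabla f(x)|^2=\frac14\sum_{y\sim x}|f(x)-f(y)|^2 .$$
On $\Omega_n$ these agree with the earlier definitions.

**Theorem 2.** On every finite simple graph, for all $1<p\le2$ and all $f$,
$$\|\nabla f\|_p\le56\,\|(e^q+\Delta)^{1/p}f\|_p .$$

No bound on the degrees is assumed. For comparison, Wang's recent bound [W] for the vertex Riesz transform with exponent $1/2$ depends on the one-step volume growth of the graph.

Finally, let $\Phi(s)=s\sqrt{\log(16+s)\,\log\log(16+s)}$.

**Corollary 3.** For all $n$ and all $g:\Omega_n\to\mathbb C$,
$$\|\nabla\Delta^{-1}g\|_1\lesssim 1+\mathbb E\,\Phi(|g|).$$
This fails if $\Phi$ is replaced by any $\Psi:[0,\infty)\to[0,\infty)$ with $\Psi(s)=o(\Phi(s))$ as $s\to\infty$.

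### Method

The proofs in [XZ] and [JLZZ] interpolate with BMO spaces. We use neither proof.

Our main tool is an energy inequality for positive potentials (Proposition 5). Its proof combines Maz'ya's truncation method [M] with Hedberg's pointwise argument [H]. We pass from energy to gradients by a quantitative version of Stein's argument for the Littlewood–Paley function [St], which was adapted to graphs in [D] and [CCH]. The lower bound for $k=1$ comes from a product of Hamming codes of geometrically increasing lengths.

The only non-elementary result we use is the maximal ergodic inequality [K, §1.6]. If $T$ is a positive linear contraction of both $L_1$ and $L_\infty$, then
$$\Big\|\sup_{m\ge1}\frac1m\sum_{i=0}^{m-1}T^i|h|\Big\|_2\le2\|h\|_2.\tag{1.4}$$

## 2. Preliminaries

Write $\mathbb E$ for the uniform average, $\langle u,v\rangle=\mathbb E[uv]$ for real $u,v$, and $P_t=e^{-t\Delta}$. The Walsh functions $w_A=\prod_{j\in A}x_j$ satisfy $D_jw_A=\mathbf 1_A(j)w_A$ and $\Delta w_A=|A|w_A$. Hence the $D_j$ commute with each other and with all functions of $\Delta$.

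Negative powers of $\Delta$ are defined to vanish on constants. For $\alpha>0$ and $k\ge1$, checking on Walsh functions gives
$$\nabla^k\Delta^{-\alpha}g=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}\nabla^kP_tg\,dt.\tag{2.1}$$
We use the fact that $\Gamma>7/8$ on $(0,\infty)$.

The next lemma is the classical Marcinkiewicz–Zygmund extension principle. A version of it is used for the same purpose in [JLZZ].

**Lemma 4.** Let $H$ be a finite-dimensional real Hilbert space, and let $T:L_p\to L_p(H)$ be linear. For every finite family of real functions $g_l$,
$$\Big\|\Big(\sum_l|Tg_l|^2\Big)^{1/2}\Big\|_p\le\|T\|\,\Big\|\Big(\sum_lg_l^2\Big)^{1/2}\Big\|_p .$$

*Proof.* Let $\gamma_l$ be independent standard Gaussians, and let $v_l\in H$. The variable $|\sum\gamma_lv_l|^2$ has the law of $\sum\lambda_l\gamma_l^2$, where $\lambda_l\ge0$ are the eigenvalues of the Gram matrix of the $v_l$. Since $\sum\lambda_l=\sum|v_l|^2$, concavity of $s\mapsto s^{p/2}$ gives
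$$\mathbb E_\gamma\Big|\sum\gamma_lv_l\Big|^p\ge\mathbb E_\gamma|\gamma_1|^p\Big(\sum|v_l|^2\Big)^{p/2}.$$
Equality holds when the $v_l$ are scalars. Now average the inequality $\|\sum\gamma_lTg_l\|_p^p\le\|T\|^p\|\sum\gamma_lg_l\|_p^p$ over $\gamma$. ∎

Lemma 4 lets us compose first-order estimates. For example,
$$\mathfrak R_k(p,n)\le\mathfrak R_1(p,n)^k.\tag{2.2}$$
Applied to real and imaginary parts, it also shows that it suffices to consider real functions, as we do from now on.

A norm bound for a linear operator that holds for all $g>0$ holds for all $g\ge0$ by continuity. It then holds for all real $g=g_+-g_-$ with twice the constant.

## 3. An energy inequality and the proof of Theorem 2

In this section we work on an arbitrary finite simple graph. We have
$$\langle\Delta u,v\rangle=\frac14\,\mathbb E_x\sum_{y\sim x}(u(x)-u(y))(v(x)-v(y)).\tag{3.1}$$
The matrices $P_t$ are symmetric and stochastic. For $\Lambda,\alpha>0$,
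$$(\Lambda+\Delta)^{-\alpha}=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}e^{-\Lambda t}P_t\,dt.\tag{3.2}$$
Thus this operator preserves strict positivity and has norm at most $\Lambda^{-\alpha}$ on $L_p$.

**Proposition 5.** Let $\Lambda>0$ and $L=\Lambda+\Delta$. If $g>0$ and $f=L^{-1/p}g$, then
$$\langle Lf,f^{p-1}\rangle\le6^p\|g\|_p^p .$$

*Proof.* For $p=2$ the left side equals $\|g\|_2^2$. So assume $q>2$, and put
$$\theta=2/q\in(0,1),\qquad B=L^{1/2},\qquad Q_t=e^{-tB}.$$
By the subordination formula
$$Q_t=\frac{t}{2\sqrt\pi}\int_0^\infty s^{-3/2}e^{-t^2/(4s)}e^{-sL}\,ds,$$
each $Q_t$ is a symmetric matrix with nonnegative entries and row sums at most $1$. By the spectral theorem,
$$L^{1/q}\phi=B^\theta\phi=\frac\theta{\Gamma(1-\theta)}\int_0^\infty(\phi-Q_t\phi)\,\frac{dt}{t^{1+\theta}}.\tag{3.3}$$

*Step 1: bounded functions.* We claim that if $0\le\phi\le b$, then
$$\|L^{1/q}\phi\|_q^q\le4\,(8/7)^q\,b^{q-2}\langle L\phi,\phi\rangle.\tag{3.4}$$
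Let $\mathcal Mh=\sup_{t>0}t^{-1}\int_0^tQ_s|h|\,ds$. Apply (1.4) to $T=Q_\varepsilon$ and let $\varepsilon\to0$. Riemann sums and Fatou's lemma give $\|\mathcal Mh\|_2\le2\|h\|_2$.

Since $\phi-Q_t\phi=\int_0^tQ_sB\phi\,ds$ and $0\le Q_t\phi\le b$, we have
$$|\phi-Q_t\phi|\le\min\{b,\ t\,\mathcal M(B\phi)\}.$$
For $a\ge0$,
$$\int_0^\infty\min\{b,ta\}\,\frac{dt}{t^{1+\theta}}=\frac{a^\theta b^{1-\theta}}{\theta(1-\theta)}.$$
Hence (3.3) gives the pointwise bound
$$|L^{1/q}\phi|\le\frac{b^{1-\theta}\,(\mathcal M(B\phi))^\theta}{\Gamma(2-\theta)}.$$
Raise this to the power $q$ and average. Since $\theta q=2$ and $\|B\phi\|_2^2=\langle L\phi,\phi\rangle$, we obtain (3.4).

*Step 2: truncation.* We claim that for every $\psi>0$,
$$\|(L^{1/q}\psi)_+\|_q^q\le6^q\langle L\psi,\psi^{q-1}\rangle.\tag{3.5}$$
For $i\in\mathbb Z$ and $s\ge0$, put
$$T_i(s)=\min\{(2s-2^i)_+,\ s,\ 2^{i+1}\},\qquad \phi_i=T_i\circ\psi .$$
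Then $0\le\phi_i\le2^{i+1}$ and $\phi_i\le\psi$ everywhere.

Fix a vertex $x$, and choose $i$ with $2^i\le\psi(x)<2^{i+1}$. Then $\phi_i(x)=\psi(x)$ and $Q_t\phi_i(x)\le Q_t\psi(x)$. So (3.3) gives $L^{1/q}\psi(x)\le L^{1/q}\phi_i(x)$. Together with (3.4), this yields
$$\|(L^{1/q}\psi)_+\|_q^q\le\sum_i\|L^{1/q}\phi_i\|_q^q\le4\,(8/7)^q\sum_i2^{(i+1)(q-2)}\langle L\phi_i,\phi_i\rangle.\tag{3.6}$$

The derivative $T_i'$ equals $2$ on $(2^{i-1},2^i)$, equals $1$ on $(2^i,2^{i+1})$, and vanishes almost everywhere else. Therefore, for almost every $s>0$,
$$\sum_i2^{(i+1)(q-2)}T_i'(s)^2\le5(4s)^{q-2}.$$
By Cauchy–Schwarz, for $0\le a\le b$,
$$\sum_i2^{(i+1)(q-2)}(T_i(b)-T_i(a))^2\le(b-a)\int_a^b5(4s)^{q-2}ds\le5\cdot4^{q-2}(b-a)(b^{q-1}-a^{q-1}).$$
Apply this to each edge in (3.1). For the term $\Lambda\,\mathbb E\phi_i^2$, apply it with $a=0$ and $b=\psi(x)$. We get
$$\sum_i2^{(i+1)(q-2)}\langle L\phi_i,\phi_i\rangle\le5\cdot4^{q-2}\langle L\psi,\psi^{q-1}\rangle .$$
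Insert this into (3.6). Since $\frac54(32/7)^q\le6^q$, we obtain (3.5).

*Step 3: conclusion.* Take $\psi=f^{p-1}$, so that $\psi^{q-1}=f$. Put $\mathcal E=\langle Lf,\psi\rangle=\langle L\psi,\psi^{q-1}\rangle$, which is finite and positive. Since $g>0$, Hölder's inequality and (3.5) give
$$\mathcal E=\langle g,L^{1/q}\psi\rangle\le\|g\|_p\,\|(L^{1/q}\psi)_+\|_q\le6\|g\|_p\,\mathcal E^{1/q}.$$
Thus $\mathcal E^{1/p}\le6\|g\|_p$. ∎

For $u>0$ and $R>1$, put
$$\mathcal E_p(u)=\langle\Delta u,u^{p-1}\rangle,\qquad\kappa_R=\frac{R-1}{R^{p-1}-1}.$$

**Lemma 6.** For all $u>0$ and $R>1$,
$$\|\nabla u\|_p\le\Big(\kappa_R\,\|u\|_p^{2-p}\,\mathcal E_p(u)\Big)^{1/2}+\Big(\frac{2\,\mathcal E_p(u)}{1-R^{1-p}}\Big)^{1/p}.$$
If $u(y)\le Ru(x)$ whenever $x\sim y$, the second term can be omitted.

*Proof.* For an ordered pair $x\sim y$, write $a=u(x)$, $b=u(y)$ and
$$\delta(x,y)=\tfrac12|a-b|,\qquad\eta(x,y)=\tfrac14(a-b)(a^{p-1}-b^{p-1})\ge0 .$$
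By (3.1), $\mathcal E_p(u)=\mathbb E_x\sum_{y\sim x}\eta(x,y)$.

Suppose first that $b\le Ra$. The function $s^{p-1}$ is concave, so its chord between $a$ and $b$ is at least as steep as its chord between $a$ and $Ra$. The latter has slope $a^{p-2}/\kappa_R$. Hence
$$\delta^2\le\kappa_R\,a^{2-p}\,\eta .$$

If instead $b>Ra$, then $b^{p-1}-a^{p-1}\ge(1-R^{1-p})b^{p-1}\ge(1-R^{1-p})(2\delta)^{p-1}$. Hence
$$\delta^p\le\frac{2\eta}{1-R^{1-p}}.$$

Split the neighbours of $x$ into these two classes. On the second class, bound the $\ell_2$ norm by the $\ell_p$ norm. This gives
$$|\nabla u(x)|\le\Big(\kappa_R\,u(x)^{2-p}\sum_{y\sim x}\eta(x,y)\Big)^{1/2}+\Big(\frac2{1-R^{1-p}}\sum_{y\sim x}\eta(x,y)\Big)^{1/p},$$
and the second term is not needed if the second class is empty. Now take $L_p$ norms. For the first term use Hölder's inequality in the form
$$\mathbb E\big[(u^{2-p}v)^{p/2}\big]\le(\mathbb Eu^p)^{1-p/2}(\mathbb Ev)^{p/2}\qquad(v\ge0).\qquad∎$$

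**Proof of Theorem 2.** Let $g>0$ with $\|g\|_p=1$, and let $f=(e^q+\Delta)^{-1/p}g$. Proposition 5 gives $\mathcal E_p(f)\le6^p$. By (3.2),
$$\|f\|_p^{2-p}\le e^{-q(2-p)/p}=e^{-(q-2)}.$$
Take $R=e^{q-1}$. Then $R^{p-1}=e$ and $\kappa_R\le2e^{q-2}$. Lemma 6 gives
$$\|\nabla f\|_p\le6\sqrt2+\frac{12}{1-e^{-1}}<28 .$$
Passing to arbitrary $g$ doubles the constant. ∎

## 4. Heat semigroup estimates on the cube

We return to $\Omega_n$. Here $P_t$ is convolution with the probability density
$$k_t(x)=\prod_{j=1}^n(1+e^{-t}x_j).$$
For $0<t\le1$ put $\ell(t)=\log(e/t)$. The factor $\ell(t)$ in part (a) below is what makes the final bounds sharp.

**Lemma 7.** Let $\|g\|_p\le1$. Then:

(a) $\displaystyle\int_0^1t\,\ell(t)\,\|\nabla P_tg\|_p^2\,dt\le12q$.

(b) $\|\nabla^kP_tu\|_p\le e^{-t}\|\nabla^ku\|_p$ for every $u$, every $k\ge1$ and every $t\ge0$.

(c) $\displaystyle\|\nabla P_tg\|_p\le\frac{5\sqrt q}{t\sqrt{\ell(t)}}$ for $0<t\le1$.

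(d) $\displaystyle\|\nabla P_tg\|_p\le\sqrt{\frac n{e^{2t}-1}}$ for $t>0$.

*Proof.* (a) First let $g>0$, and put $u_t=P_tg$. For $0<t\le1$, flipping one coordinate multiplies $k_t$ by at most
$$\frac{1+e^{-t}}{1-e^{-t}}\le1+\frac2t\le\frac3t .$$
Hence $u_t(x^{(j)})\le Ru_t(x)$ with $R=3/t$. For this $R$,
$$\kappa_R\le\frac R{(p-1)\log R}\le\frac{3q}{t\,\ell(t)} .$$
Since $\|u_t\|_p\le1$, Lemma 6 without its second term gives
$$t\,\ell(t)\,\|\nabla u_t\|_p^2\le3q\,\mathcal E_p(u_t)=-\frac{3q}p\,\frac d{dt}\|u_t\|_p^p .$$
Integrating gives the bound $3q$. Passing to arbitrary $g$ multiplies this squared norm by at most $4$.

(b) For any $v$ we can write $D_jv=x_jh$, where $h$ does not depend on $x_j$. Then $D_jP_tv=e^{-t}x_jP_th$, so $|D_jP_tv|\le e^{-t}P_t|D_jv|$. Apply this with $v=D_{j_2}\cdots D_{j_k}u$. Minkowski's inequality gives $|\nabla^kP_tu|\le e^{-t}P_t|\nabla^ku|$, and (b) follows.

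(c) By (b), the function $s\mapsto\|\nabla P_sg\|_p$ is nonincreasing, and so is $\ell$. Restricting the integral in (a) to $(0,t)$ gives $\frac12t^2\ell(t)\|\nabla P_tg\|_p^2\le12q$.

(d) By Young's inequality, $\|\nabla P_tg\|_p\le\|\nabla k_t\|_1$. With $\rho=e^{-t}$ we have $D_jk_t=k_t\,\rho x_j/(1+\rho x_j)$. By Cauchy–Schwarz and $\mathbb Ek_t=1$,
$$\|\nabla k_t\|_1^2\le\mathbb E\frac{|\nabla k_t|^2}{k_t}=n\,\mathbb E\frac{\rho^2}{1+\rho x_1}=\frac{n\rho^2}{1-\rho^2}.\qquad∎$$

## 5. The upper bounds in Theorem 1

Let $\|g\|_p\le1$ and $\Lambda=e^q$. By (2.1) and (3.2),
$$\nabla^k\Delta^{-k/p}g=\nabla^k(\Lambda+\Delta)^{-k/p}g+\frac1{\Gamma(k/p)}\int_0^\infty t^{k/p-1}(1-e^{-\Lambda t})\,\nabla^kP_tg\,dt .$$
By Theorem 2 and Lemma 4, the first term has norm at most $56^k$. Put $\omega(t)=\min\{1,\Lambda t\}$. Then
$$\|\nabla^k\Delta^{-k/p}g\|_p\le56^k+2\int_0^\infty t^{k/p-1}\omega(t)\,\|\nabla^kP_tg\|_p\,dt.\tag{5.1}$$
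Since $t^{-k/q}=e^k(\Lambda t)^{-k/q}$, we also have
$$t^{-k/q}\,\omega(t)\le e^k\sqrt{\omega(t)}\le e^k\qquad\text{for } t>0\text{ and } q\ge2k.\tag{5.2}$$

### The case $k=1$

Here (5.2) always applies, so
$$\|\nabla\Delta^{-1/p}g\|_p\le56+2e\int_0^1\sqrt{\omega(t)}\,\|\nabla P_tg\|_p\,dt+2\int_1^\infty\|\nabla P_tg\|_p\,dt.\tag{5.3}$$
By Lemma 7(b) and (c), $\|\nabla P_tg\|_p\le5\sqrt q\,e^{1-t}$ for $t\ge1$. So the last integral is at most $5\sqrt q$.

By Cauchy–Schwarz and Lemma 7(a), the first integral is at most
$$\Big(12q\int_0^1\frac{\omega(t)}{t\,\ell(t)}\,dt\Big)^{1/2}\le\Big(12q\Big(1+\int_{e^{-q}}^1\frac{dt}{t\,\ell(t)}\Big)\Big)^{1/2}=\sqrt{12q\,(1+\log(1+q))}.$$
For $q\ge2$,
$$56+2e\sqrt{12q\,(1+\log(1+q))}+10\sqrt q\le(48+33+13)\sqrt{q\log q}.$$
Therefore
$$\|\nabla\Delta^{-1/p}g\|_p\le100\sqrt{q\log q}\,\|g\|_p\qquad\text{for all }g.\tag{5.4}$$
This proves (1.2). It also proves the upper bound in (1.3) when $n\ge qe^q$, since then $N=S=q$.

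Suppose that $q\le n\le qe^q$, and put $\tau=q/n=e^{-S}$. Lemma 7(d) gives
$$\int_0^\tau\|\nabla P_tg\|_p\,dt\le\int_0^\tau\sqrt{\frac n{2t}}\,dt=\sqrt{2q}.$$
Lemma 7(a) and Cauchy–Schwarz give
$$\int_\tau^1\|\nabla P_tg\|_p\,dt\le\sqrt{12q\log(1+S)}.$$
So (5.3) yields $\mathfrak R_1(p,n)\lesssim\sqrt{q\log(2+S)}$.

Finally, suppose that $n\le q$. Lemma 7(d) gives $\int_0^\infty\|\nabla P_tg\|_p\,dt\le\frac\pi2\sqrt n$. So (5.3) yields $\mathfrak R_1(p,n)\lesssim\sqrt n$.

### The case $k\ge2$

If $n\le q$ or $q\le2k$, the bound $\mathfrak R_k(p,n)\lesssim_kN^{k/2}$ follows from (2.2) and the case $k=1$. It remains to prove $\mathfrak R_k(p,n)\lesssim_kq^{k/2}$ for $q\ge2k$.

The operator $\nabla^kP_t$ is the composition of $k$ copies of $\nabla P_{t/k}$. For $0<t\le1$, Lemma 4 and Lemma 7(c) therefore give
$$\|\nabla^kP_tg\|_p\le\Big(\frac{5k\sqrt q}{t\sqrt{\ell(t)}}\Big)^{k-1}\|\nabla P_{t/k}g\|_p .$$
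Note that $t^{k/p-1}t^{-(k-1)}=t^{-k/q}$. By (5.2) and Cauchy–Schwarz, the part of the integral in (5.1) over $(0,1)$ is
$$\begin{aligned}
&\lesssim_kq^{(k-1)/2}\int_0^1\ell(t)^{-(k-1)/2}\,\|\nabla P_{t/k}g\|_p\,dt\\
&\le q^{(k-1)/2}\Big(\int_0^1\frac{dt}{t\,\ell(t)^k}\Big)^{1/2}\Big(\int_0^1t\,\ell(t)\,\|\nabla P_{t/k}g\|_p^2\,dt\Big)^{1/2}.
\end{aligned}$$
The first integral in the last line equals $1/(k-1)$. Its convergence is the reason no logarithm appears for $k\ge2$. The second is at most $12k^2q$, by Lemma 7(a) and $\ell(t)\le\ell(t/k)$. So this part is $\lesssim_kq^{k/2}$.

For $t\ge1$, Lemma 4 and Lemma 7(b), (c) give $\|\nabla^kP_tg\|_p\le e^{1-t}(5k\sqrt q)^k$. So the rest of the integral in (5.1) is also $\lesssim_kq^{k/2}$. This proves all the upper bounds. ∎

## 6. The lower bounds in Theorem 1

If $g\ge0$, $\mathbb Eg=1$ and $f=\Delta^{-k/p}g$, then $\Delta^{k/p}f=g-1$. Hence
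$$\mathfrak R_k(p,n)\ge\frac{\|\nabla^k\Delta^{-k/p}g\|_1}{1+\|g\|_p}.\tag{6.1}$$

### A bound for every $k$

We first prove a finite-dimensional form of the lower bound in (1.1):
$$\mathfrak R_k(p,n)\gtrsim_kN^{k/2}\qquad(k\ge1).\tag{6.2}$$
Let $d=\lfloor N\rfloor$. The function $f=x_1$ shows that $\mathfrak R_k(p,n)\ge1$, so we may assume $d\ge k$.

Take $g=\prod_{j\le d}(1+x_j)$ and $f=\Delta^{-k/p}g$. Then $\|g\|_p=2^{d/q}\le2$. For each $A=\{j_1<\dots<j_k\}\subset[d]$,
$$\mathbb E[w_A\,D_{j_1}\cdots D_{j_k}f]=k^{-k/p}\ge k^{-k}.$$
Sum over $A$ and apply Cauchy–Schwarz pointwise. This gives $\|\nabla^kf\|_1\ge k^{-k}\binom dk^{1/2}$, and (6.1) gives (6.2).

This completes the proof of Theorem 1 for $k\ge2$.

### One Hamming code

Let $K=2^r$. Index the coordinates of $\{-1,1\}^{K-1}$ by the nonzero vectors $v\in\mathbb F_2^r$. Put
$$\sigma(z)=\sum_{v:\,z_v=-1}v\in\mathbb F_2^r,\qquad h_K=K\,\mathbf 1_{\{\sigma=0\}}.$$
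The set $\{\sigma=0\}$ is the Hamming code. We have
$$h_K(z)=\sum_{\xi\in\mathbb F_2^r}(-1)^{\xi\cdot\sigma(z)}=\sum_{\xi\in\mathbb F_2^r}\ \prod_{v:\,\xi\cdot v=1}z_v .$$
Each term with $\xi\ne0$ is a Walsh function of degree $K/2$. Therefore $\mathbb Eh_K=1$ and
$$P_th_K=1+e^{-Kt/2}(h_K-1).$$

Call $z$ *corrupted* if $\sigma(z)\ne0$. Under the probability measure with density $P_th_K$, this event has probability
$$\pi_K(t)=(1-K^{-1})(1-e^{-Kt/2}).\tag{6.3}$$
If $z$ is corrupted, flipping the coordinate $v=\sigma(z)$ moves it into the code. We call $v$ the *correcting coordinate* of $z$. For this coordinate and every $t>0$,
$$-D_vP_th_K(z)=\frac K2e^{-Kt/2}=\frac K{2(e^{Kt/2}-1)}\,P_th_K(z).\tag{6.4}$$

### Codes at many scales

**Proposition 8.** Let $m_1,\dots,m_J$ be positive integers, and let $n\ge\sum_sm_s32^s$. Put $M=32^{\sum_ssm_s}$. There is a function $g:\Omega_n\to\{0,M\}$ with $\mathbb Eg=1$ such that
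$$\|\nabla\Delta^{-\alpha}g\|_1\ge\frac1{140}\sum_{s=1}^J\sqrt{m_s}\qquad\text{for all }\alpha\in[\tfrac12,1].$$

*Proof.* Let $K_s=32^s$. Choose pairwise disjoint blocks of coordinates: for each $s$, take $m_s$ blocks of size $K_s-1$, and say that these have *type* $s$. Let $g$ be the product, over all blocks, of the corresponding functions $h_{K_s}$. Then $g$ takes only the values $0$ and $M$, and $\mathbb Eg=1$.

The function $P_tg$ is the product of the functions $P_th_{K_s}$. So the blocks are independent under the probability measure $d\nu_t=P_tg\,d\mu$.

Let $Z_s(x)$ be the number of corrupted blocks of type $s$ in $x$. Define
$$F_s=\{Z_s\ge m_s/8\}\cap\bigcap_{l<s}\{Z_l<m_l/8\},\qquad I_s=[1/K_s,\ 2/K_s].$$
The sets $F_1,\dots,F_J$ are pairwise disjoint. We claim that
$$\nu_t(F_s)\ge1/6\qquad\text{for }t\in I_s.\tag{6.5}$$

Fix $t\in I_s$. By (6.3), the variable $Z_s/m_s\in[0,1]$ has $\nu_t$-mean
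$$\pi_{K_s}(t)\ge\tfrac{31}{32}(1-e^{-1/2})>\tfrac38 .$$
This mean is at most $\frac18+\nu_t(Z_s\ge m_s/8)$, so $\nu_t(Z_s\ge m_s/8)\ge\frac14$.

For $l<s$ we have $\pi_{K_l}(t)\le K_lt/2\le32^{l-s}$. By Markov's inequality,
$$\sum_{l<s}\nu_t(Z_l\ge m_l/8)\le8\sum_{l<s}32^{l-s}\le\tfrac8{31}.$$
By independence, $\nu_t(F_s)\ge\frac14\cdot\frac{23}{31}>\frac16$. This proves (6.5).

Now let $f=\Delta^{-\alpha}g$ and $x\in F_s$. Let $j$ be the correcting coordinate of a corrupted block of type $s$ in $x$. The operator $D_j$ acts only on that block's factor of $P_tg$. So (2.1) and (6.4) give
$$-D_jf(x)=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}\frac{K_s}{2(e^{K_st/2}-1)}\,P_tg(x)\,dt\ \ge\ \frac{K_s}8\int_{I_s}P_tg(x)\,dt .$$
For the inequality we used that the integrand is nonnegative for all $t$, that $\Gamma(\alpha)<2$, and that on $I_s$ we have $t^{\alpha-1}\ge1$ and $2(e^{K_st/2}-1)<4$.

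There are at least $m_s/8$ such coordinates $j$. Hence, by (6.5),
$$\mathbb E\big[\mathbf 1_{F_s}|\nabla f|\big]\ge\sqrt{\frac{m_s}8}\cdot\frac{K_s}8\int_{I_s}\nu_t(F_s)\,dt\ge\frac{\sqrt{m_s}}{48\sqrt8}\ge\frac{\sqrt{m_s}}{140}.$$
Since the $F_s$ are disjoint, summing over $s$ finishes the proof. ∎

### Choice of parameters

Let $J\ge1$ be an integer with
$$J^3\le q\qquad\text{and}\qquad q\,32^J\le n.\tag{6.6}$$
Put $H_J=\sum_{s\le J}1/s$, so that $\log(1+J)\le H_J\le J$. Choose
$$m_s=\Big\lfloor\frac q{H_Js^2}\Big\rfloor\qquad(1\le s\le J).$$
By (6.6), $q/(H_Js^2)\ge1$. Hence $m_s\ge1$ and $m_s\ge q/(2H_Js^2)$. It follows that
$$\frac q2\le\sum_ssm_s\le q,\qquad\sum_sm_s32^s\le q\,32^J\le n,\qquad\sum_s\sqrt{m_s}\ge\sqrt{\frac{qH_J}2}.$$
Proposition 8 gives a function $g:\Omega_n\to\{0,M\}$ with $\mathbb Eg=1$ and
$$32^{q/2}\le M\le32^q,\qquad\|\nabla\Delta^{-\alpha}g\|_1\gtrsim\sqrt{q\log(1+J)}\quad(\tfrac12\le\alpha\le1).\tag{6.7}$$
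Here $\|g\|_p=M^{1/q}\le32$. Taking $\alpha=1/p$ and using (6.1), we get
$$\mathfrak R_1(p,n)\gtrsim\sqrt{q\log(1+J)}.$$

If $S\ge64$, then $N=q$, and we take $J=\lfloor S^{1/3}/4\rfloor\ge1$. Condition (6.6) holds because $J^3\le S\le q$ and $32^J\le e^{4J}\le e^S\le n/q$. Also $\log(1+J)\asymp\log(2+S)$. Hence
$$\mathfrak R_1(p,n)\gtrsim\sqrt{N\log(2+S)}.$$
If $S<64$, the same bound follows from (6.2).

This proves (1.3). Taking the supremum over $n$ completes the proof of Theorem 1. ∎

Since (6.7) holds for every $\alpha\in[\frac12,1]$, the order $\sqrt{q\log q}$ in (1.2) cannot be lowered even if $\Delta^{1/p}$ is replaced by $\Delta$.

## 7. Proof of Corollary 3

By (2.1) and Lemma 7(b), $\|\nabla\Delta^{-1/q}u\|_p\le\|\nabla u\|_p$ for every $u$. Take $u=\Delta^{-1/p}g$ and use (5.4). For every $q\ge2$ this gives
$$\|\nabla\Delta^{-1}g\|_1\le100\sqrt{q\log q}\,\|g\|_p.\tag{7.1}$$

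We now use Yano's extrapolation argument [Y]. Let $A_2=\{|g|\le e^2\}$, and let $A_i=\{e^{i-1}<|g|\le e^i\}$ for $i\ge3$. Put $\mu_i=\mu(A_i)$. Considering the cases $\mu_i\ge e^{-2i}$ and $\mu_i<e^{-2i}$ separately shows that
$$\mu_i^{1-1/i}\le e^2(\mu_i+e^{-2i}).$$
Apply (7.1) to $g\mathbf 1_{A_i}$ with $q=i$, and sum over $i$:
$$\|\nabla\Delta^{-1}g\|_1\lesssim\sum_{i\ge2}\sqrt{i\log i}\;e^i\mu_i^{1-1/i}\lesssim\sum_{i\ge2}\sqrt{i\log i}\,(e^i\mu_i+e^{-i})\lesssim1+\mathbb E\,\Phi(|g|).$$

For optimality, let $q\to\infty$, take $J=\lfloor q^{1/3}\rfloor$, and take $n\ge q\,32^J$. The function $g$ in (6.7) satisfies $\|\nabla\Delta^{-1}g\|_1\gtrsim\sqrt{q\log q}$, and $\log M\asymp q$. If $\Psi=o(\Phi)$ at infinity, then
$$1+\mathbb E\,\Psi(g)\le1+\Psi(0)+\frac{\Psi(M)}M=o\big(\sqrt{q\log q}\big).$$
So the inequality fails with $\Psi$ in place of $\Phi$. ∎
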